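\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{A Short Proof of Global Existence and Decay of Strong Solutions
to the 2D Density-Dependent Navier-Stokes Equations with Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\"u, Shi and Zhong proved that the nonhomogeneous incompressible Navier-Stokes
equations in the plane, with vacuum at infinity and data of any size, have a unique
global strong solution, whose velocity and pressure gradients decay in time. We give a
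short proof of their theorem, starting from the same local existence result. The
momentum equation is never differentiated: it is tested at one time against the particle
acceleration at another, and a single Gronwall argument then gives all the decay rates.
Hardy and BMO spaces, the $L^p$ theory of the Stokes system and weighted inequalities
for the velocity are not needed.
\end{abstract}

Math Subject Classification: 35Q35; 76D03.

\section{Introduction}
An incompressible viscous fluid of variable density in the plane obeys the system
\begin{equation}\label{ns}
\begin{cases}
\pa_t\rho+\dv(\rho u)=0,\\
\pa_t(\rho u)+\dv(\rho u\otimes u)-\mu\Delta u+\na P=0,\\
\dv u=0,
\end{cases}
\end{equation}
for the density $\rho$, the velocity $u=(u^1,u^2)$ and the pressure $P$, with a constant
viscosity $\mu>0$. We study \eqref{ns} for $x\in\R^2$ and $t>0$, with vacuum in the far
field and with the data
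\begin{equation}\label{ic}
\rho(x,0)=\rho_0(x),\qquad \rho u(x,0)=\rho_0u_0(x).
\end{equation}

For densities bounded away from zero, global weak solutions and, in two dimensions,
global strong solutions are classical \cite{AKM}. Weak solutions with vacuum are due to
Simon \cite{Si} and Lions \cite{Li}. Strong solutions with vacuum were constructed under
a compatibility condition, locally in time by Choe-Kim \cite{CK} and globally in bounded
planar domains by Huang-Wang \cite{HW}. On the whole plane with far-field vacuum,
L\"u-Xu-Zhong \cite{LXZ} obtained local strong solutions, and L\"u-Shi-Zhong \cite{LSZ}
showed that they are global. Merely bounded densities were later treated by
Danchin-Mucha \cite{DM2}, Prange-Tan \cite{PT} and Hao-Shao-Wei-Zhang \cite{HSWZ,HSWZ2},
and several estimates of \cite{LSZ} were streamlined in \cite{HSWZ}. For densities with
a finite second moment, Fan-L\"u-Wang \cite{FLW} have now proved exponential decay. Our
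purpose is to give an elementary proof of the theorem of \cite{LSZ}.

We write $B_R=\{|x|<R\}$. Integrals and the spaces $L^r$, $W^{k,r}$, $H^k$ are taken
over $\R^2$ unless a domain is shown, and repeated indices are summed. We also put
\[
\dot u\triangleq u_t+u\cdot\na u,\qquad (\na u)_{ij}\triangleq\pa_ju^i,\qquad
A:\Gamma\triangleq A_{ij}\Gamma_{ij},\qquad
\bar x\triangleq(e+|x|^2)^{1/2}\log^2(e+|x|^2).
\]

\begin{definition}
A strong solution on $\R^2\times(0,T)$ is a triple $(\rho,u,P)$ for which the
derivatives in \eqref{ns} are locally integrable and the equations hold almost
everywhere. Pressures that differ by a function of $t$ are identified.
\end{definition}

As in \cite{LSZ}, we normalize the mass and fix $N_0>0$ so that
\begin{equation}\label{mass}
\int\rho_0\,dx=1,\qquad \int_{B_{N_0}}\rho_0\,dx\ge\frac12 .
\end{equation}

\begin{theorem}[L\"u-Shi-Zhong]\label{thm}
Let $a>1$ and $q>2$, and let $(\rho_0,u_0)$ satisfy \eqref{mass} and
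\begin{equation}\label{data}
\rho_0\ge0,\quad \rho_0\bar x^a\in L^1\cap H^1\cap W^{1,q},\quad \dv u_0=0,\quad
\na u_0\in L^2,\quad \sqrt{\rho_0}u_0\in L^2 .
\end{equation}
Then \eqref{ns}--\eqref{ic} has exactly one global strong solution such that, for every
$0<T<\infty$,
\begin{equation}\label{class}
\begin{cases}
0\le\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\\
\rho\bar x^a\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
\sqrt\rho u,\ \na u,\ \bar x^{-1}u,\ \sqrt t\sqrt\rho u_t,\ \sqrt t\na P,\
\sqrt t\na^2u\in L^\infty(0,T;L^2),\\
\na u\in L^2(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{1,q}),\\
\na P\in L^2(0,T;L^2)\cap L^{(q+1)/q}(0,T;L^q),\\
\sqrt t\na u\in L^2(0,T;W^{1,q}),\\
\sqrt\rho u_t,\ \sqrt t\na u_t,\ \sqrt t\bar x^{-1}u_t\in L^2(\R^2\times(0,T)).
\end{cases}
\end{equation}
With $N_1=N_0+4T\|\sqrt{\rho_0}u_0\|_{L^2}$, it satisfies
\begin{equation}\label{ball}
\inf_{0\le t\le T}\int_{B_{N_1}}\rho(x,t)\,dx\ge\frac14 .
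\end{equation}
Furthermore, for a constant $C$ depending only on $\mu$, $\|\rho_0\|_{L^\infty}$ and
$\|\sqrt{\rho_0}u_0\|_{L^2}$,
\begin{equation}\label{decay}
\|\na u(t)\|_{L^2}^2+\|\na^2u(t)\|_{L^2}+\|\na P(t)\|_{L^2}\le Ct^{-1},\qquad t\ge1 .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{LSZ} the constant in \eqref{decay} may also depend on $\|\na u_0\|_{L^2}$. Our
argument removes this dependence at no cost. For earlier time-weighted bounds in terms
of the initial energy, see \cite{Da,HSWZ2}.
\end{remark}

\begin{remark}
The only result on \eqref{ns} that we quote is the local theorem of \cite{LXZ}, with the
lifespan given there. The same theorem is the starting point of \cite{LSZ}. Every
global estimate is proved below, directly in the class \eqref{class}.
\end{remark}

Let us explain what is borrowed and where the proof becomes simpler. Following Hoff
\cite{Ho}, the papers \cite{LSZ,HSWZ} multiply the momentum equation by $\dot u$, then
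apply $\pa_t+u\cdot\na$ to it and multiply by $\dot u$ again. This brings in $u_{tt}$
and $P_t$, which \eqref{class} does not control. We keep their functional
$\int\rho|\dot u|^2dx-2\int P\,\pa_ju\cdot\na u^jdx$, but obtain both of their balance
laws from one formula, \eqref{two}, for the product of the accelerations of a particle
at two times. (Lagrangian variables were used for \eqref{ns} in \cite{DM1,DM2}, notably
for uniqueness.) The two laws and the energy identity then combine into a single
differential inequality.

The pressure terms are estimated in \cite{LSZ,HSWZ}, after Desjardins \cite{De}, by the
div-curl theorem of \cite{CLMS} and the duality of Hardy and BMO spaces. All that is
needed is Wente's inequality \cite{We}, which follows from the Cauchy-Schwarz inequality
in Fourier variables; the Fourier approach to it goes back to Tartar \cite{Ta}. From
\cite{HSWZ} we take the cancellation $\tr((\na u)^3)=0$ and the potential estimate in
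Lemma \ref{stokes}(d). That the zero mean of $\rho\dot u$ and a moment of $\rho$ make
$u$ bounded is shown in \cite{FLW} through Hardy spaces; here it is read off from the
Fourier transform.

Finally, the weighted bounds on the density follow from a change of variables, because
the energy controls the mean displacement of the particles. This replaces the weighted
velocity inequalities and the three differential inequalities for the density in
\cite{LSZ}. The separate energy estimate for $u_t$ in \cite{LSZ} is also unnecessary,
since we restart the solution before the maximal time.

Section \ref{s2} contains the local theorem and two time-independent lemmas. The
estimates for the velocity and the density are in Section \ref{s3}, and Theorem
\ref{thm} is deduced in Section \ref{s4}.

\section{Preliminaries}\label{s2}
The following is \cite[Theorem 1.2]{LXZ}, with the lifespan of
\cite[Proposition 3.1]{LXZ}.

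\begin{lemma}\label{local}
Let $(\rho_0,u_0)$ satisfy \eqref{mass}, \eqref{data} and
\[
\|\sqrt{\rho_0}u_0\|_{L^2}+\|\na u_0\|_{L^2}
+\|\rho_0\bar x^a\|_{L^1\cap H^1\cap W^{1,q}}\le\Lambda .
\]
There is $T_0=T_0(\mu,a,q,\Lambda)>0$ such that \eqref{ns}--\eqref{ic} has a strong
solution satisfying \eqref{class} with $T=T_0$. Solutions in the class \eqref{class} are
unique.
\end{lemma}

In \cite{LXZ} the time $T_0$ also depends on $N_0$, but Chebyshev's inequality allows
$N_0=2\Lambda$. The class used there also asks that some ball keep mass at least $1/4$.
This is automatic, since $\rho\in C([0,T];L^1)$ has constant mass.

Next comes Wente's inequality. We use the unitary Fourier transform.

\begin{lemma}\label{wente}
If $p\in H^1$, $b\in H^1$ is a divergence-free field, and $\na g\in L^2$, then
\[
\Big|\int p\,b\cdot\na g\,dx\Big|\le\|\na p\|_{L^2}\|b\|_{L^2}\|\na g\|_{L^2}.
\]
\end{lemma}

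{\it Proof.} As $b\cdot\na g\in L^{4/3}$, we may assume that $p$ is a Schwartz function.
The integral then equals
$\frac1{2\pi}\iint\hat p(-\xi-\eta)\,\hat b(\xi)\cdot\widehat{\na g}(\eta)\,d\xi d\eta$.
Here $\hat b(\xi)$ is orthogonal to $\xi$ and $\widehat{\na g}(\eta)$ is parallel to
$\eta$. The angle $\theta$ between $\xi$ and $\eta$ satisfies
$|\sin\theta|\max(|\xi|,|\eta|)\le|\xi+\eta|$, so the integrand is bounded by
\[
|\widehat{\na p}(-\xi-\eta)|\,|\hat b(\xi)|\cdot
\frac{|\widehat{\na g}(\eta)|}{\max(|\xi|,|\eta|)} .
\]
By Cauchy-Schwarz, the integral of this over $\{|\xi|\le|\eta|\}$ is at most
\[
\|\na p\|_{L^2}\|b\|_{L^2}
\Big(\iint_{|\xi|\le|\eta|}\frac{|\widehat{\na g}(\eta)|^2}{|\eta|^2}\,d\xi d\eta\Big)^{1/2}
=\sqrt\pi\,\|\na p\|_{L^2}\|b\|_{L^2}\|\na g\|_{L^2}.
\]
On $\{|\eta|\le|\xi|\}$, exchange the roles of $b$ and $\na g$. \hfill$\Box$

\medskip
The last lemma treats the momentum equation at a fixed time.

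\begin{lemma}\label{stokes}
Let $0\le\rho\le\bar\rho$, $\int\rho\,dx=1$ and $\int\rho|x|\,dx\le M$. Suppose that
$\sqrt\rho w\in L^2$, $\na u\in H^1$, $\na P\in L^2$ and
\[
\mu\Delta u-\na P=\rho w,\qquad \dv u=0 .
\]
After a constant is added to $P$, the following hold with $C=C(\mu,\bar\rho)$.
\begin{itemize}
\item[(a)] $\|\na^2u\|_{L^2}+\|\na P\|_{L^2}\le C\|\sqrt\rho w\|_{L^2}$.
\item[(b)] $\|P\|_{L^2}+\osc_{\R^2}u\le C(1+M)^{1/2}\|\sqrt\rho w\|_{L^2}$.
\item[(c)] For every field $\varphi\in H^1_{\rm loc}$ with
$\sqrt\rho\varphi,\na\varphi\in L^2$,
\begin{equation}\label{weak}
\int\rho w\cdot\varphi\,dx=-\int(\mu\na u-PI):\na\varphi\,dx .
\end{equation}
\item[(d)] If $\na w\in L^2$, then
$\|\na u\|_{L^\infty}\le C(\|\sqrt\rho w\|_{L^2}+\|\na w\|_{L^2})$.
\end{itemize}
\end{lemma}

{\it Proof.} (a) The fields $\mu\Delta u$ and $-\na P$ are the solenoidal and gradient
parts of $f\triangleq\rho w\in L^1\cap L^2$. This gives (a) and, with
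$\Pi(\xi)=I-\xi\otimes\xi/|\xi|^2$,
\begin{equation}\label{symbol}
\mu\,\widehat{\pa_ju}=-i\xi_j|\xi|^{-2}\Pi\hat f,\qquad
\widehat{\na P}=-\xi\,|\xi|^{-2}(\xi\cdot\hat f).
\end{equation}

(b) We have
\[
|\hat f(\xi)-\hat f(0)|\le C|\xi|^{1/2}\int|x|^{1/2}\rho|w|\,dx
\le C|\xi|^{1/2}M^{1/2}\|\sqrt\rho w\|_{L^2}.
\]
Since $\na u\in L^2$, it follows that $|\xi|^{-1}\Pi(\xi)\hat f(0)\in L^2(B_1)$. This
function is homogeneous of degree $-1$, so it vanishes, and hence $\hat f(0)=0$. Using
the last display on $B_1$, and $\hat f\in L^2$ outside $B_1$, we get
\[
\big\||\xi|^{-1}\hat f\big\|_{L^2}+\big\||\xi|^{-2}\hat f\big\|_{L^1}
\le C(1+M)^{1/2}\|\sqrt\rho w\|_{L^2}.
\]
By \eqref{symbol}, $P$ and $\mu u$ differ by constants from the inverse transforms of
$i|\xi|^{-2}\xi\cdot\hat f$ and $-|\xi|^{-2}\Pi\hat f$. This proves (b).

(c) By truncating the components of $\varphi$ and using dominated convergence, we may
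assume that $\varphi$ is bounded. Test the equation with $\chi(x/R)\varphi$, where
$\chi\in C_0^\infty$ equals $1$ on $B_1$. The term containing $\na\chi$ is at most
$\|\varphi\|_{L^\infty}\|\na\chi\|_{L^2}\|\mu\na u-PI\|_{L^2(|x|>R)}$, which tends to
zero as $R\to\infty$.

(d) The first multiplier in \eqref{symbol} is smooth off the origin and homogeneous of
degree $-1$, and so is its kernel, the gradient of the Stokes fundamental solution. Thus
\[
|\na u(x)|\le C\int\frac{\rho(y)|w(y)|}{|x-y|}\,dy .
\]
Let $U$ be the unit disc centered at $x$, let $c$ be the mean of $w$ over $U$, and let
$m=\int_U\rho\,dy$. The complement of $U$ contributes at most $\|\sqrt\rho w\|_{L^2}$ to
the integral. On $U$ write $|w|\le|w-c|+|c|$. The first part contributes at most
$C\|w-c\|_{L^4(U)}\le C\|\na w\|_{L^2}$. For the second, splitting at radius $\sqrt m$
gives
\[
|c|\int_U\frac{\rho(y)\,dy}{|x-y|}\le C|c|\sqrt m=C\|\sqrt\rho\,c\|_{L^2(U)}
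\le C\|\sqrt\rho w\|_{L^2}+C\|\na w\|_{L^2},
\]
where the last step is Poincar\'e's inequality. \hfill$\Box$

\section{A Priori Estimates}\label{s3}
Throughout this section, $(\rho,u,P)$ is a strong solution satisfying \eqref{class} for
some $T$, with data as in Theorem \ref{thm}. Since $\na u\in L^1(0,T;L^\infty)$ and
$\dv u=0$, the flow
\[
X_t(y)=y+\int_0^tu(X_s(y),s)\,ds
\]
consists of measure-preserving bi-Lipschitz maps of $\R^2$, and $\rho(X_t(y),t)=\rho_0(y)$.
In particular $0\le\rho\le\|\rho_0\|_{L^\infty}$ and $\int\rho\,dx=1$. The maps $X_t$
and $X_t^{-1}$ have Lipschitz constant at most
\[
L\triangleq\exp\int_0^T\|\na u\|_{L^\infty}\,dt .
\]

We first check the regularity that will be used. Let $J=(\tau,T)$ with $\tau>0$. By
\eqref{class}, $\na u\in L^\infty(J;L^4)$, so Morrey's inequality shows that
$(1+|x|)^{-1/2}u$ is bounded on $\R^2\times J$. As $\rho\bar x^a$ is bounded, so is
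$\sqrt\rho u$, and therefore $\sqrt\rho\dot u\in L^\infty(J;L^2)$. Thus Lemma
\ref{stokes} applies with $w=\dot u$ for almost every $t$, and we normalize $P$
accordingly. Part (b) and the identity $\na\dot u=\na u_t+(u\cdot\na)\na u+(\na u)^2$
now give
\begin{equation}\label{reg}
u\in L^\infty(\R^2\times J),\qquad \na u,\,P\in L^\infty(J;H^1),\qquad
\na\dot u\in L^2(\R^2\times J).
\end{equation}
The sizes of these norms will play no role.

\subsection{Lower Order Estimates}
In this subsection $C$ and $K$ depend only on $\mu$ and $\|\rho_0\|_{L^\infty}$. Set
$E_0\triangleq\|\sqrt{\rho_0}u_0\|_{L^2}^2$ and
\[
E\triangleq\|\sqrt\rho u\|_{L^2}^2,\qquad D\triangleq\|\na u\|_{L^2}^2,\qquad
Z\triangleq\|\sqrt\rho\dot u\|_{L^2}^2,\qquad W\triangleq\int P\,\pa_ju\cdot\na u^j\,dx .
\]
By \eqref{class}, $\sqrt\rho\dot u\in L^1(0,T;L^2)$, so
$t\mapsto\sqrt{\rho_0}\,u(X_t,t)$ is absolutely continuous from $[0,T]$ to $L^2$. Taking
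$\varphi=u$ in \eqref{weak} then yields the energy identity
\begin{equation}\label{energy}
E(t)+2\mu\int_0^tD\,ds=E_0 .
\end{equation}

The next lemma is the main step.

\begin{lemma}\label{key}
After modification on a null set, $D$ and $Z-2W$ are locally absolutely continuous on
$(0,T)$, and almost everywhere
\begin{equation}\label{laws}
|W|\le CD\sqrt Z,\qquad \mu D'=2W-2Z,\qquad
(Z-2W)'+\mu\|\na\dot u\|_{L^2}^2\le CDZ .
\end{equation}
\end{lemma}

{\it Proof.} The bound on $W$ follows from Lemmas \ref{wente} and \ref{stokes}(a).

Let $v$, $A$, $\Gamma$, $p$ denote $\dot u$, $\na u$, $\na\dot u$, $P$ evaluated at
$(X_t(y),t)$, and put
\[
F=\na X_t,\qquad S=\mu A-pI,\qquad Q=\tr(A^2),\qquad\text{so that}\quad W=\int pQ\,dy .
\]
By \eqref{reg}, on $\R^2\times J$ the map $(y,t)\mapsto(X_t(y),t)$ is bi-Lipschitz, and
$A,p\in L^2\cap L^4$, $\Gamma\in L^2$, $F^{\pm1}\in L^\infty$. Since $A$ is a trace-free
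$2\times2$ matrix, $A^2=\frac12QI$, whence $A:A^2=\tr(A^3)=0$. The chain rule thus gives
\begin{equation}\label{kin}
F_t=AF,\qquad A_t=\Gamma-A^2,\qquad \tr\Gamma=Q,\qquad Q_t=2\tr(A\Gamma).
\end{equation}

Use \eqref{weak} at time $t$ with $\varphi=v(s)\circ X_t^{-1}$. This is allowed because
$\int\rho(t)|\varphi|^2dx=Z(s)$ and $(\na\varphi)\circ X_t=\Gamma(s)F(s)F(t)^{-1}\in L^2$.
For all $s,t$ outside a null set we obtain
\begin{equation}\label{two}
k(t,s)\triangleq\int\rho_0\,v(t)\cdot v(s)\,dy
=-\int S(t):\big(\Gamma(s)F(s)F(t)^{-1}\big)\,dy .
\end{equation}
For $s=t$ this reads $Z=-\mu\int A:A_t\,dy+W$, which is the second assertion.

For the third, write $g^+=g(t+h)$ and $\delta g=g^+-g$. As $k$ is symmetric,
\[
\delta Z=k(t+h,t+h)+k(t+h,t)-k(t,t+h)-k(t,t).
\]
Inserting \eqref{two}, we find
\[
\delta Z=\int\Big[-\mu\,\delta A:(\Gamma^++\Gamma)+\delta p\,(Q^++Q)
+S:\big(\Gamma^+(\delta F)F^{-1}\big)-S^+:\big(\Gamma F\,\delta(F^{-1})\big)\Big]dy .
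\]
The increment of the pressure is removed by the algebraic identity
\[
\int\delta p\,(Q^++Q)\,dy=2\,\delta W-\int(p^++p)\,\delta Q\,dy .
\]
Move $2\,\delta W$ to the left, divide by $h$ and let $h\to0$. In space-time norms over
compact time intervals, $\Gamma^+\to\Gamma$ in $L^2$, $(p^+,S^+)\to(p,S)$ in $L^4$, and
by \eqref{kin}
\[
\frac{\delta A}h\to A_t\ \text{ in }L^2,\qquad
\frac{\delta Q}h\to Q_t\ \text{ in }L^{4/3},\qquad
\Big(\frac{\delta F}h,\frac{\delta(F^{-1})}h\Big)\to(AF,-F^{-1}A)\ \text{ in }L^4 .
\]
By H\"older's inequality, the difference quotients of $Z-2W$ converge in
$L^1_{\rm loc}(0,T)$. Hence $Z-2W\in W^{1,1}_{\rm loc}(0,T)$, with derivative
$2\int[-\mu A_t:\Gamma-pQ_t+S:(\Gamma A)]\,dy$. In view of \eqref{kin}, this means
\[
(Z-2W)'+2\mu\|\na\dot u\|_{L^2}^2
=2\mu\int\big[A^2:\Gamma+A:(\Gamma A)\big]dy-6\int P\,\pa_ju\cdot\na\dot u^j\,dx .
\]
By Ladyzhenskaya's inequality $\|\na u\|_{L^4}^2\le C\|\na u\|_{L^2}\|\na^2u\|_{L^2}$
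and Lemmas \ref{wente} and \ref{stokes}(a), the right side is at most
$C\sqrt{DZ}\,\|\na\dot u\|_{L^2}$. Young's inequality completes the proof. \hfill$\Box$

\begin{lemma}\label{gron}
For almost every $t\in(0,T)$,
\begin{equation}\label{main}
2\mu tD(t)+\frac12t^2Z(t)+\mu\int_0^ts^2\|\na\dot u\|_{L^2}^2\,ds\le E_0\exp(CE_0).
\end{equation}
\end{lemma}

{\it Proof.} By the bound on $W$ we can fix $K$ so that
$G\triangleq Z-2W+KD^2\ge\frac12Z+D^2$. The identity in \eqref{laws} gives
\[
\mu D'+G=KD^2-Z\le KD^2 .
\]
In particular $(D^2)'\le CD^3$, so the last part of \eqref{laws} gives
$G'+\mu\|\na\dot u\|_{L^2}^2\le CDG$. For $0<\tau\le t$, put $\sigma=t-\tau$ and
$H=E+2\mu\sigma D+\sigma^2G$. Since $E'=-2\mu D$,
\[
H'=2\sigma(\mu D'+G)+\sigma^2G'\le CDH-\mu\sigma^2\|\na\dot u\|_{L^2}^2 .
\]
By \eqref{energy}, $H(\tau)\le E_0$ and $2\mu\int_0^TD\,dt\le E_0$. Apply Gronwall's
inequality and let $\tau\to0$. \hfill$\Box$

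\subsection{Higher Order Estimates}
The only further norms that Lemma \ref{local} requires are those of the density.

\begin{lemma}\label{dens}
The bound \eqref{ball} holds. Moreover,
\[
\sup_{0\le t\le T}\|\rho\bar x^a\|_{L^1\cap H^1\cap W^{1,q}}\le C,
\]
where $C$ depends only on $a$, $q$, the initial data, and upper bounds for $T$ and $L$.
\end{lemma}

{\it Proof.} By \eqref{energy}, the mean displacement of the particles satisfies
\begin{equation}\label{disp}
\int\rho_0(y)|X_t(y)-y|\,dy\le\int_0^t\!\!\int\rho|u|\,dxds\le T\sqrt{E_0}.
\end{equation}
So the particles displaced by more than $4T\sqrt{E_0}$ have mass at most $1/4$. Together
with \eqref{mass}, this proves \eqref{ball}.

Next, average the inequality $|X_t(y)|\le L|y-z|+|X_t(z)-z|+|z|$ against the probability
measure $\rho_0(z)dz$. By \eqref{disp} we get $|X_t(y)|\le C(1+|y|)$, and hence
$\bar x\circ X_t\le C\bar x$. We also have $\rho(t)\circ X_t=\rho_0$,
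$|\na\rho(t)|\circ X_t\le L|\na\rho_0|$ and $|\na\bar x^a|\le C\bar x^a$. Therefore
$g=\rho(t)\bar x^a$ and $g_0=\rho_0\bar x^a$ satisfy
\[
g\circ X_t\le Cg_0,\qquad |\na g|\circ X_t\le C(g_0+|\na g_0|).
\]
Since $X_t$ preserves measure, taking norms finishes the proof. \hfill$\Box$

\section{Proof of Theorem \ref{thm}}\label{s4}
Let $T^*$ be the supremum of the times $T$ for which there is a strong solution
satisfying \eqref{class}. By Lemma \ref{local}, $T^*>0$, and these solutions are
restrictions of a single one on $[0,T^*)$.

Suppose that $T^*<\infty$. The function $\|\na u\|_{L^\infty}$ is integrable on
$(0,T^*/2)$ by \eqref{class}, while Lemma \ref{stokes}(d) and \eqref{main} give
\[
\int_{T^*/2}^{T^*}\|\na u\|_{L^\infty}^2\,dt
\le C\int_{T^*/2}^{T^*}\big(Z+\|\na\dot u\|_{L^2}^2\big)\,dt<\infty .
\]
Thus $L$ stays bounded as $T\uparrow T^*$. By \eqref{energy}, \eqref{main} and Lemma
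\ref{dens}, the pair $(\rho,u)(t_0)$ satisfies the hypotheses of Lemma \ref{local} for
almost every $t_0\in(T^*/2,T^*)$, with $\Lambda$, and hence $T_0$, independent of $t_0$.

Choose such a $t_0$ with $t_0+T_0>T^*$. The solution starting from $(\rho,u)(t_0)$ exists
on $[t_0,t_0+T_0]$, and by uniqueness it agrees with $(\rho,u,P)$ on $[t_0,T^*)$. Fix
$t_1\in(t_0,T^*)$. The old solution has the regularity \eqref{class} on $[0,t_1]$. The
new one has it on $[t_1,t_0+T_0]$, where the weights $t-t_0$ and $t$ are comparable.
Together they form a solution satisfying \eqref{class} with $T=t_0+T_0>T^*$, a
contradiction. Hence $T^*=\infty$.

Uniqueness is part of Lemma \ref{local}, and \eqref{ball} was proved in Lemma \ref{dens}.
Finally, \eqref{main} and Lemma \ref{stokes}(a) give \eqref{decay} for almost every
$t>0$. Since $\na u\in C((0,\infty);L^2)$ by \eqref{class}, weak lower semicontinuity
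extends it to every $t>0$; here $\na P$, which is determined only for almost every $t$,
is taken to be a weak limit at the remaining times. \hfill$\Box$

\end{document}
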